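\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf a}
\newcommand{\Ma}{\mathcal M_{\mathbf a}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[ABP and Harnack inequalities for weighted partial traces]{Short proofs of the ABP and Harnack inequalities \\ for weighted partial trace operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Alexandroff--Bakelman--Pucci estimate of Ferrari and Vitolo for weighted sums of the eigenvalues of the Hessian matrix. It consists of one quadratic test function and one Riemann sum, and it applies directly to semicontinuous viscosity subsolutions, with no convex envelope, regularization, almost everywhere differentiability or area formula. Adding a two-point maximum principle, we also recover their Harnack inequality, with the $L^n$ norm of the right-hand side, and their global H\"older estimates, without the Krylov--Safonov theory.
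\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $n\ge2$, and let $\lambda_1(X)\le\dots\le\lambda_n(X)$ be the eigenvalues of a real symmetric $n\times n$ matrix $X$. This paper deals with the weighted partial trace operators
$$
\Ma(X):=\sum_{i=1}^n a_i\lambda_i(X),\qquad \ba=(a_1,\dots,a_n),\quad a_i\ge0 .
$$
With the notation of Ferrari and Vitolo \cite{FV}, we set
$$
|\ba|:=a_1+\dots+a_n,\qquad \tilde a:=|\ba|/n,\qquad a^*:=\min(a_1,a_n),
$$
and we write $\Ma\in\mathcal A_1$ if $a_1>0$, and $\Ma\in\mathcal A$ if $a^*>0$. The model in $\mathcal A$ is the Isaacs operator $\lambda_1+\lambda_n$, which is not uniformly elliptic when $n\ge3$.

Our main purpose is a simple proof of the Alexandroff--Bakelman--Pucci (ABP) estimate \cite[Theorem 1.1]{FV}.

\begin{thm}[ABP estimate]\label{ABP-two}
Let $\Ma\in\mathcal A$, let $\Omega\subset\R^n$ be a bounded open set of diameter $d$, and let $f\in C(\Omega)$ be bounded. Every viscosity solution $u\in C(\overline\Omega)$ of $\Ma(D^2u)=f$ in $\Omega$ satisfies
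$$
\sup_\Omega|u|\le\sup_{\partial\Omega}|u|+\frac{8\sqrt n}{a^*}\,d\,\|f\|_{L^n(\Omega)} .
$$
\end{thm}

In the arXiv text of \cite{FV}, whose numbering we follow, the boundary term is printed as $\sup_{\partial\Omega}u^+$. The solution $u\equiv-1$ shows that $|u|$ is meant. The unilateral estimates behind the theorem are also proved here, see Theorem \ref{ABP}.

The idea is that two planes touching a subsolution from above at nearby points form a roof over its graph. A single quadratic test function bounds the angle of the roof, so the slopes of all the planes which touch inside a small cube lie in a small ball. Adding up the volumes of these balls gives a Riemann sum for $\int(f^-)^n$.

The other main results of \cite{FV} also admit direct proofs. The first is \cite[Theorem 1.2]{FV}, where $Q_\ell=(-\ell/2,\ell/2)^n$.

\begin{thm}[Harnack inequality]\label{Harnack}
Let $\Ma\in\mathcal A$ and let $f\in C(Q_1)$ be bounded. Every viscosity solution $u\ge0$ of $\Ma(D^2u)=f$ in $Q_1$ satisfies
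$$
\sup_{Q_{1/2}}u\le C\Big(\inf_{Q_{3/4}}u+\|f\|_{L^n(Q_1)}\Big),\qquad C=C(n,a^*,\tilde a).
$$
\end{thm}

The global estimates concern the seminorm $[u]_{\gamma,\Omega}=\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\gamma$, under the geometric assumption of \cite{FV}:

\smallskip
(S) {\it each $y\in\partial\Omega$ lies on the boundary of a closed ball of radius $R$ containing $\overline\Omega$.}

\begin{thm}[global H\"older estimates]\label{Holder-global}
Let $a_1+a_n>0$, let $\Omega$ be a bounded domain satisfying {\rm(S)}, and let $u\in C(\overline\Omega)$ be a viscosity solution of $\Ma(D^2u)=f$ in $\Omega$, with $f$ continuous and bounded and $u=g$ on $\partial\Omega$. Let $\gamma\in(0,1)$ and $G\ge0$. Suppose that for each $y\in\partial\Omega$ there is $p_y\in\R^n$ with $|p_y|\le G$ and
\begin{equation}\label{taylor}
|g(x)-g(y)-\langle p_y,x-y\rangle|\le G|x-y|^{2\gamma}\qquad\text{for all }x\in\partial\Omega .
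\end{equation}
Then
$$
[u]_{\gamma,\Omega}\le C\Big(G+\frac{\|f\|_{L^\infty(\Omega)}}{a_1+a_n}\Big),\qquad C=C(\gamma,R).
$$
\end{thm}

This contains both parts of \cite[Theorem 1.3]{FV}. For $g\in C^\beta(\partial\Omega)$, take $p_y=0$ and $\gamma=\beta/2$. For $g\in C^{1,\beta}(\partial\Omega)$ on a Lipschitz boundary, \eqref{taylor} with $\gamma=(1+\beta)/2$ is Taylor's inequality, which is the form in which that hypothesis is used in \cite{FV}. No interior H\"older exponent limits $\gamma$. Hence \cite[Theorem 1.4]{FV} follows as well, its Lipschitz endpoint being treated in Remark \ref{Lip}.

\smallskip

Let us compare with the earlier proofs. The ABP estimate is obtained in \cite{FV} along the lines of Caffarelli and Cabr\'e \cite[Chapter 3]{CC}. One bounds the convex envelope by paraboloids at the contact points, extends this to $C^{1,1}$ regularity away from the contact set, differentiates twice almost everywhere, and applies the area formula to the gradient. The other standard route, see \cite[Appendix A]{CCKS} and \cite{SAV}, regularizes $u$ by sup-convolution, uses Alexandroff's differentiability theorem and the area formula, and passes to the limit in the contact sets. Bounding $\Ma$ by Pucci operators only refers the problem back to these arguments. The proof below needs the definition of subsolution, the uniform continuity of $f$ on compact sets, and the subadditivity of volume.

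The Harnack inequality is deduced in \cite{FV} from the Krylov--Safonov estimates for Pucci operators \cite[Theorem 4.8]{CC}, and the H\"older estimates in the class $\mathcal A$ from the Harnack inequality. The deduction is short, but the quoted theorem rests on the decay in measure of level sets, which is proved by an iteration in \cite{CC} and in its simplifications \cite{SAV,MOO}. We do not estimate level sets. Instead we use the two-point method of Ishii and Lions \cite{IL}. Ferrari and Galise \cite{FG} applied it to $\Ma$, a related coupling is due to Blanc, Han, Parviainen and Ruosteenoja \cite{BHPR}, and Caneti and Ferrari \cite{CF} have recently reached interior Lipschitz estimates whenever $a_1+a_n>0$. The estimates of \cite{FG,CF} involve $\|f\|_{L^\infty}$, whereas Theorem \ref{Harnack} requires $\|f\|_{L^n}$. We close this gap by a blow-up and the ABP estimate, and conclude with a barrier, as Luiro, Parviainen and Saksman \cite{LPS} did for $p$-harmonic functions. The resulting Harnack constant is not explicit, and the method does not give the weak Harnack inequality for supersolutions, which is bypassed.

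Section \ref{prelim} fixes the notation, and Section \ref{abp} contains the whole proof of Theorem \ref{ABP-two}. Section \ref{aux} prepares two lemmas for Theorems \ref{Harnack} and \ref{Holder-global}, which are proved in Section \ref{harnack}. The only result quoted from viscosity theory is the theorem on sums, and it is not used for Theorem \ref{ABP-two}.

\section{General preliminaries}\label{prelim}

\subsection{Ellipticity and viscosity solutions}
By the min-max principle each $\lambda_i$ is non-decreasing in the matrix order, and hence so is $\Ma$. Moreover, for $t\in\R$ and $i=1,\dots,n$,
\begin{equation}\label{weyl}
\Ma(X+tI)=\Ma(X)+t|\ba|,\qquad \lambda_i(X+Y)\le\lambda_i(X)+\lambda_n(Y).
\end{equation}

Right-hand sides are always continuous. An upper semicontinuous function $u$ is a (viscosity) subsolution of $\Ma(D^2u)=f$ if $\Ma(D^2\varphi(x))\ge f(x)$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x$. We then write $\Ma(D^2u)\ge f$. Supersolutions are defined symmetrically, and a solution is both a subsolution and a supersolution.

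\subsection{Duality and scaling}
Let $\ba'=(a_n,\dots,a_1)$. Since $\mathcal M_{\ba'}(-X)=-\Ma(X)$,
\begin{equation}\label{dual}
\Ma(D^2u)\le f\quad\Longleftrightarrow\quad\mathcal M_{\ba'}(D^2(-u))\ge-f .
\end{equation}
Adding an affine function to $u$ does not change the equation. For $r,h>0$, the function $z\mapsto u(y+rz)/h$ solves the equation with right-hand side $r^2f(y+rz)/h$, whose $L^n$ norm is $r/h$ times the norm of $f$ on the corresponding set.

\section{The ABP estimate}\label{abp}

Since Alexandroff, the estimate has been proved by measuring the set of slopes of the supporting planes, see \cite[Section 9.1]{GT}. Measuring it cube by cube is a device used for the concave envelope in nonlocal and discrete problems, see Caffarelli and Silvestre \cite[Section 8]{CS} and Arroyo, Blanc and Parviainen \cite[Section 4]{ArBP}. A saddle-shaped test function in a thin cylinder is applied to the envelope in \cite[Lemma 3.3]{CC} and \cite[Lemma 4.3]{FV}. Our observation is that such a test function needs only two supporting planes, and that the resulting bound is all that the cubes require.

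\begin{lem}[two supporting planes]\label{roof}
Let $\Ma\in\mathcal A_1$, $N=(8|\ba|/a_1)^{1/2}$, and $\Ma(D^2u)\ge f$ in an open set $\Omega$. For $i=1,2$ let $\ell_i$ be an affine function with $\ell_i\ge u$ in $\Omega$ and $\ell_i(x_i)=u(x_i)$ at some $x_i\in\Omega$. If $|x_1-x_2|<h$ and $\overline B_{Nh}(x_1)\subset\Omega$, then
$$
|D\ell_1-D\ell_2|\le\frac{8h}{a_1}\max_{\overline B_{Nh}(x_1)}f^- .
$$
\end{lem}

\begin{proof}
We may assume that $s:=\frac12|D\ell_1-D\ell_2|>0$. After subtracting $\frac12(\ell_1+\ell_2)$ from $u$, $\ell_1$ and $\ell_2$, we have $\ell_1=-\ell_2=s\tau$, with $\tau$ affine and $|D\tau|=1$. Thus $u\le-s|\tau|$, and the contact conditions give $\tau(x_1)\le0\le\tau(x_2)$. It follows that $|\tau(x_1)|<h$ and $u(x_1)>-sh$. Set
$$
\psi(x)=\frac sh\Big(\frac{|x-x_1|^2}{N^2}-\frac{\tau(x)^2}4\Big),\qquad U=B_{Nh}(x_1)\cap\{|\tau|<2h\}.
$$
Then
$$
u-\psi\le-s|\tau|\Big(1-\frac{|\tau|}{4h}\Big)-\frac{s\,|x-x_1|^2}{hN^2}.
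$$
At each point of $\partial U$ both terms on the right are non-positive and one of them equals $-sh$. On the other hand, $x_1\in U$ and $(u-\psi)(x_1)\ge u(x_1)>-sh$. So the maximum of $u-\psi$ over $\overline U$ is attained at some $z\in U$, and
$$
f(z)\le\Ma(D^2\psi)=\frac sh\Big(\frac{2|\ba|}{N^2}-\frac{a_1}2\Big)=-\frac{a_1s}{4h}.
$$
Hence $2s\le8hf^-(z)/a_1$.
\end{proof}

\begin{thm}[unilateral ABP estimate]\label{ABP}
Let $\Ma\in\mathcal A_1$ and let $\Omega$ be a bounded open set of diameter $d$. If $u$ is upper semicontinuous in $\overline\Omega$ and $\Ma(D^2u)\ge f$ in $\Omega$, then
$$
\max_{\overline\Omega}u\le\max_{\partial\Omega}u+\frac{8\sqrt n}{a_1}\,d\,\|f^-\|_{L^n(\Omega)} .
$$
\end{thm}

\begin{proof}
Suppose that $m:=\max_{\overline\Omega}u-\max_{\partial\Omega}u>0$, and fix $0<r<m/d$. For each $p\in B_r$ choose a maximum point $x_p$ of $u(x)-\langle p,x\rangle$ in $\overline\Omega$. A plane of slope $p$ touches $u$ from above at $x_p$, and $x_p$ belongs to the compact set
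$$
K=\{x\in\overline\Omega:\ u(x)\ge\max\nolimits_{\overline\Omega}u-rd\}\subset\Omega .
$$

Let $0<(N+1)h<\operatorname{dist}(K,\partial\Omega)$, and partition $\R^n$ into half-open cubes of side $h/\sqrt n$. For each of the finitely many cubes $Q$ which contain some $x_p$, let $F_Q$ be the maximum of $f^-$ on $\{\operatorname{dist}(\cdot,Q)\le Nh\}\subset\Omega$. By Lemma \ref{roof}, the set $\{p:x_p\in Q\}$ lies in a closed ball of radius $8hF_Q/a_1$. These balls cover $B_r$, so comparing volumes gives
$$
r^n\le\sum_Q\Big(\frac{8hF_Q}{a_1}\Big)^n=\Big(\frac{8\sqrt n}{a_1}\Big)^n\sum_QF_Q^n\,|Q| .
$$
Since $f$ is uniformly continuous on a compact neighbourhood of $K$, the last sum is at most $\int_\Omega(f^-)^n+o(1)$ as $h\to0$. We conclude by letting $h\to0$ and then $r\to m/d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ABP-two}]
Apply Theorem \ref{ABP} to $u$ and, by \eqref{dual}, to $-u$. The first weights of the two operators are $a_1$ and $a_n$, and both are at least $a^*$.
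\end{proof}

\section{Auxiliary results}\label{aux}

\subsection{Comparison with smooth barriers}
Although $\Ma$ is not uniformly elliptic, the ABP estimate survives the subtraction of a smooth supersolution which has some room to spare.

\begin{lem}\label{barrier}
Under the assumptions of Theorem \ref{ABP}, let $0<\theta\le a_1$ and let $w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy
\begin{equation}\label{room}
\Ma(D^2w)+\theta\big(\lambda_n(D^2w)-\lambda_1(D^2w)\big)\le0\quad\text{in }\Omega .
\end{equation}
Then
$$
\max_{\overline\Omega}(u-w)\le\max_{\partial\Omega}(u-w)+\frac{8\sqrt n}\theta\,d\,\|f^-\|_{L^n(\Omega)} .
$$
\end{lem}

\begin{proof}
Let $W=D^2w(x)$. In $\Ma(W+X)$, bound the part $\theta\lambda_1(W+X)$ by $\theta(\lambda_n(W)+\lambda_1(X))$, and use $\lambda_i(W+X)\le\lambda_i(W)+\lambda_n(X)$ for the rest. Both inequalities come from \eqref{weyl}. The terms in $W$ add up to the left-hand side of \eqref{room}, so
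$$
\Ma(W+X)\le\theta\lambda_1(X)+(|\ba|-\theta)\lambda_n(X)=:\mathcal M_{\mathbf b}(X).
$$
Hence $\mathcal M_{\mathbf b}(D^2(u-w))\ge f$, and Theorem \ref{ABP} applies with $b_1=\theta$.
\end{proof}

\subsection{A two-point maximum principle}
We use the following case of the theorem on sums \cite[Theorem 3.2]{CIL}. Let $\Ma(D^2u)\ge f_1$ and $\Ma(D^2v)\le f_2$ in an open set. Suppose that $u(x)-v(y)-\varphi(x-y)$ has a local maximum at $(\bar x,\bar y)$, where $\varphi$ is $C^2$ near $\bar x-\bar y$, and put $T=D^2\varphi(\bar x-\bar y)$. Then for every $\varepsilon>0$ there are symmetric matrices $X,Y$ with $\Ma(X)\ge f_1(\bar x)$, $\Ma(Y)\le f_2(\bar y)$ and
\begin{equation}\label{sums}
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle\le\langle(T+2\varepsilon T^2)(\xi-\eta),\xi-\eta\rangle\qquad\text{for all }\xi,\eta\in\R^n .
\end{equation}

Caneti and Ferrari \cite[Lemma 3.1]{CF} showed, using Schur complements, that a negative direction on the right of \eqref{sums} separates both extreme eigenvalues of $X$ from those of $Y$. The next lemma rests on their fact, which we prove by a reflection.

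\begin{lem}\label{twopoint}
In this setting let $\varphi(z)=L|z|^\alpha$, with $L>0$ and $\alpha\in(0,1)$, and let $r=|\bar x-\bar y|>0$. Then
$$
f_2(\bar y)-f_1(\bar x)\ge c_\alpha(a_1+a_n)L\,r^{\alpha-2},\qquad c_\alpha=\tfrac14\alpha(1-\alpha)^2 .
$$
\end{lem}

\begin{proof}
Put $\mu=L\alpha r^{\alpha-2}$ and $\sigma=(1-\alpha)/4$. Any unit vector $\xi$ can be written as $\xi_1e+\xi_2e'$ with $\xi_1,\xi_2\ge0$, where $e=\pm(\bar x-\bar y)/r$ and $e'$ is a unit vector orthogonal to $e$. Since $T=\mu(I-(2-\alpha)e\otimes e)$, the unit vector $\nu=\sqrt{1-\sigma}\,e+\sqrt\sigma\,e'$ satisfies
$$
\langle\xi,\nu\rangle^2\ge\sigma,\qquad\langle T\nu,\nu\rangle=-(2+\alpha)\sigma\mu\le-2\sigma\mu .
$$
So the reflection $\xi^*=\xi-2\langle\xi,\nu\rangle\nu$ is a unit vector with $\langle T(\xi-\xi^*),\xi-\xi^*\rangle\le-8\sigma^2\mu$. Choosing $\varepsilon$ with $8\varepsilon\|T\|^2\le4\sigma^2\mu$, we obtain from \eqref{sums}, for every unit vector $\xi$,
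$$
\langle X\xi,\xi\rangle\le\langle Y\xi^*,\xi^*\rangle-4\sigma^2\mu,\qquad
\langle X\xi^*,\xi^*\rangle\le\langle Y\xi,\xi\rangle-4\sigma^2\mu .
$$
The first inequality gives $\lambda_n(X)\le\lambda_n(Y)-4\sigma^2\mu$, and the second gives $\lambda_1(X)\le\lambda_1(Y)-4\sigma^2\mu$. Also $X\le Y$, by \eqref{sums} with $\xi=\eta$. Hence $\Ma(Y)-\Ma(X)\ge4\sigma^2\mu(a_1+a_n)$.
\end{proof}

\section{Harnack inequality and $C^\alpha$ estimates}\label{harnack}

We reverse the order of \cite{FV}, proving the interior H\"older estimate first. The blow-up of a seminorm is in the style of Simon \cite{SIM}. In the uniformly elliptic case, step (iii) below is an instance of the stability theorem of \cite{CCKS}.

\begin{thm}[interior H\"older estimates]\label{Holder}
Let $\Ma\in\mathcal A$ and $\alpha\in(0,1)$. If $\Ma(D^2u)=f$ in a neighbourhood of $\overline B_1$, then
$$
[u]_{\alpha,B_{1/2}}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^n(B_1)}\big),\qquad C=C(n,\alpha,a^*,\tilde a).
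$$
\end{thm}

\begin{proof}
It suffices to prove this bound for
$$
H(u)=\sup_{x,y\in B_1,\ x\ne y}\big(1-\max(|x|,|y|)\big)^\alpha\,\frac{u(x)-u(y)}{|x-y|^\alpha}.
$$

(i) {\it $H(u)$ is finite.} Choose $\rho>0$ such that the equation holds near $\overline B_{1+\rho}$, and let $A=\rho^{-2}\operatorname{osc}_{B_{1+\rho}}u$. For $x_0\in B_1$ consider, on $\overline B_\rho(x_0)\times\overline B_\rho(x_0)$,
$$
\Phi(x,y)=\big(u(x)-A|x-x_0|^2\big)-\big(u(y)+A|y-x_0|^2\big)-L|x-y|^\alpha .
$$
We have $\Phi\le0$ on the boundary and on the diagonal. The two functions in brackets solve the equation with the bounded right-hand sides $f\mp2A|\ba|$. For $L$ large, independent of $x_0$, Lemma \ref{twopoint} therefore excludes a positive maximum. The inequalities $\Phi(x,x_0)\le0$ give $H(u)<\infty$.

\smallskip
(ii) {\it Blow-up.} If the bound fails, there are weights $\ba_k$ with the given values of $a^*$ and $\tilde a$, and solutions of $\mathcal M_{\ba_k}(D^2u_k)=f_k$, such that
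$$
H(u_k)=1,\qquad\|u_k\|_{L^\infty(B_1)}+\|f_k\|_{L^n(B_1)}\to0 .
$$
Choose $x_k,y_k\in B_1$ so that, with $r_k=|x_k-y_k|$ and $d_k=1-\max(|x_k|,|y_k|)$,
$$
h_k:=u_k(x_k)-u_k(y_k)=(1+o(1))\,(r_k/d_k)^\alpha>0 .
$$
Since $h_k\to0$, we have $d_k/r_k\to\infty$. The functions
$$
v_k(z)=\frac{u_k(y_k+r_kz)-u_k(y_k)}{h_k},\qquad|z|<d_k/r_k,
$$
vanish at $0$ and equal $1$ at the unit vector $(x_k-y_k)/r_k$. For each fixed $s>0$ and large $k$,
$$
[v_k]_{\alpha,B_s}\le\frac{r_k^\alpha}{h_k(d_k-sr_k)^\alpha}\to1 .
$$
Their right-hand sides tend to zero in $L^n$, because $r_k/h_k=(1+o(1))\,r_k^{1-\alpha}d_k^\alpha$ is bounded. Along a subsequence, $\ba_k\to\ba$ with $\Ma\in\mathcal A$, and $v_k\to v$ locally uniformly in $\R^n$, where
\begin{equation}\label{limit}
[v]_{\alpha,\R^n}\le1,\qquad v(e)-v(0)=1\quad\text{for some unit vector }e .
\end{equation}

(iii) {\it The limit solves $\Ma(D^2v)=0$.} Suppose that $v-\varphi$ has a local maximum at $z_0$ and $\Ma(D^2\varphi(z_0))<0$. Adding $|z-z_0|^4$ to $\varphi$, we make the maximum strict. On a small ball $B$ centered at $z_0$, and for a small fixed $\theta>0$, the function $\varphi$ satisfies \eqref{room} for all $\ba_k$ with $k$ large. Lemma \ref{barrier}, applied to $v_k$, gives in the limit $\max_{\overline B}(v-\varphi)\le\max_{\partial B}(v-\varphi)$, against strictness. So $v$ is a subsolution, and by duality also a supersolution.

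\smallskip
By \eqref{limit}, the function $v(x)-v(y)-|x-y|^\alpha$ has a maximum at $(e,0)$. Lemma \ref{twopoint} gives $0\ge c_\alpha(a_1+a_n)$, a contradiction.
\end{proof}

As in \cite[Section 4]{LPS}, a H\"older estimate and a barrier of power growth yield the Harnack inequality. We replace the iteration used there by the classical choice of a weighted maximum point.

\begin{proof}[\bf Proof of Theorem \ref{Harnack}]
Constants depend only on $n$, $a^*$ and $\tilde a$. We first show that a solution $u\ge0$ in $B_3$ satisfies
\begin{equation}\label{local}
\sup_{B_{1/2}}u\le C\big(u(0)+\|f\|_{L^n(B_3)}\big).
\end{equation}
By homogeneity, it is enough to bound $u$ in $B_{1/2}$ when $u(0)+\|f\|_{L^n(B_3)}\le1$. Let $q=2|\ba|/a^*$, and let $z\in B_1$ maximize $(1-|x|)^qu(x)$ over $\overline B_1$. Put $M=u(z)$ and $\rho=(1-|z|)/2$. We have to bound $\rho^qM$, so we may assume $M>2$.

By the choice of $z$, we have $u\le2^qM$ in $B_\rho(z)$. Theorem \ref{Holder} with $\alpha=1/2$, scaled to this ball, gives $|u-M|\le C\sqrt t\,(2^qM+1)$ in $\overline B_{t\rho}(z)$ for $0<t<1/2$. Hence there is $t=t(n,a^*,\tilde a)\in(0,1/2)$ such that
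$$
u\ge M/2>u(0)\quad\text{in }\overline B_{t\rho}(z).
$$
In particular, the origin lies in the annulus $E=\{t\rho<|x-z|<2\}$, whose closure is contained in $B_3$. The function
$$
w(x)=\tfrac M2(t\rho)^q\big(2^{-q}-|x-z|^{-q}\big)
$$
satisfies $-u\le w$ on $\partial E$. The eigenvalues of $D^2w(x)$ are $-(q+1)\kappa,\kappa,\dots,\kappa$, for some $\kappa=\kappa(x)>0$. For the dual weights $\ba'$ and $\theta=a^*/2$, the left-hand side of \eqref{room} is therefore
$$
\kappa\big(|\ba|-(q+2)(a_n-a^*/2)\big)\le\kappa\big(|\ba|-qa^*/2\big)=0 .
$$
Lemma \ref{barrier}, applied to $-u$ in $E$, gives $-w(0)\le u(0)+C$. Since $|z|<1$, we get $\frac M2(t\rho)^q(1-2^{-q})\le1+C$. This bounds $\rho^qM$ and proves \eqref{local}.

Now let $u$ be as in the theorem. If $x\in Q_{3/4}$, then $B_{1/8}(x)\subset Q_1$, and scaling \eqref{local} gives
$$
u(y)\le C\big(u(x)+\|f\|_{L^n(Q_1)}\big)\qquad\text{for }|y-x|<1/48 .
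$$
Any two points of $Q_{3/4}$ are joined by $48n$ such steps along a segment, and the theorem follows.
\end{proof}

The global estimate needs only Lemma \ref{twopoint} and a boundary barrier, which is essentially that of \cite[Lemma 5.4]{FV}.

\begin{proof}[\bf Proof of Theorem \ref{Holder-global}]
Fix $F>\|f\|_{L^\infty(\Omega)}/(a_1+a_n)$. Given $y\in\partial\Omega$, let $x_0$ be the center of the ball in (S). The affine function $\omega(x)=2\langle x_0-y,x-y\rangle$ satisfies $|x-y|^2\le\omega(x)\le2R|x-y|$ in $\overline\Omega$. By \eqref{taylor}, the function
$$
w(x)=g(y)+\langle p_y,x-y\rangle+G\,\omega(x)^\gamma+F\big(\omega(x)-|x-y|^2\big)
$$
satisfies $w\ge u$ on $\partial\Omega$. In $\Omega$ it is smooth and $D^2w\le-2FI$, so $\Ma(D^2w)<f$. Thus $u-w$ has no interior maximum, and $u\le w$ in $\overline\Omega$. The same argument applies to $-u$ by duality. As $\operatorname{diam}\Omega\le2R$, we obtain
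\begin{equation}\label{bdary}
|u(x)-u(y)|\le C_1(G+F)|x-y|^\gamma\qquad\text{for }x\in\overline\Omega,\ y\in\partial\Omega,
\end{equation}
with $C_1=C_1(\gamma,R)$.

Let $L=C(G+F)$, where $C=\max(C_1,\,2(2R)^{2-\gamma}/c_\gamma)$. Suppose that $u(x)-u(y)-L|x-y|^\gamma$ has a positive maximum over $\overline\Omega\times\overline\Omega$. By \eqref{bdary} it is attained at two distinct interior points, and Lemma \ref{twopoint} gives
$$
2\|f\|_{L^\infty(\Omega)}\ge c_\gamma(a_1+a_n)L\,(2R)^{\gamma-2}\ge2(a_1+a_n)F,
$$
against the choice of $F$. Hence $[u]_{\gamma,\Omega}\le C(G+F)$, and we let $F$ decrease to $\|f\|_{L^\infty(\Omega)}/(a_1+a_n)$.
\end{proof}

\begin{rem}\label{Lip}
In \cite[Theorem 1.4]{FV} the exponent $\gamma=1$ occurs for the operators $a_1\lambda_1$ and $a_n\lambda_n$. By duality it suffices to consider the first. The proof of \eqref{bdary} is valid for $\gamma=1$. Let $L=2(C_1+R)(G+F)$ and $\varphi(z)=L(|z|-|z|^2/(4R))$, so that $\frac L2|z|\le\varphi(z)\le L|z|$ for $|z|\le2R$. A positive maximum of $u(x)-u(y)-\varphi(x-y)$ would again be attained at distinct interior points. Testing in $x$ alone would give $f(x)\le a_1\lambda_1(D^2\varphi(x-y))\le-a_1L/(2R)\le-a_1F$, which is impossible. Hence $[u]_{1,\Omega}\le L$.
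\end{rem}

\end{document}
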